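\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathbb W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\bP}{\mathbf P}
\newcommand{\BL}{\mathrm{BL}}

\begin{document}

\title[A short proof of chaos for sub-critical Keller-Segel]
{A short proof of propagation of chaos for a sub-critical Keller-Segel model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Godinho and Qui\~ninao on propagation of chaos and of entropic chaos for planar Brownian particles with an attraction of strength $|x|^{-\alpha}$, $0<\alpha<1$. Switching off the action of one particle on the others changes the law of the system by $O(N^{-1/2})$ in total variation, and makes this particle a linear diffusion in a given field. The classical coupling argument then closes by Gr\"onwall's lemma. The proof uses no tightness, martingale problem, Fisher information, concentration inequality or P.D.E. regularity.
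\end{abstract}

\maketitle

\section{Introduction and main results}

We prove again, by an elementary method and under weaker assumptions, the mean-field limit obtained in \cite{GQ} for a singular model of chemotaxis.

\subsection{The sub-critical Keller-Segel equation}
Throughout, $\chi>0$ and $\alpha\in(0,1)$ are fixed, and
\[
K(x)=\frac{x}{|x|^{1+\alpha}}\quad\text{for }x\in\R^2\setminus\{0\},\qquad K(0)=0.
\]
The equation
\begin{equation}\label{KS}
\partial_tf_t=\Delta f_t+\chi\,\nabla\cdot\big((K*f_t)f_t\big)
\end{equation}
governs a density of cells that diffuse and attract each other. The classical model of Keller and Segel \cite{KS} is the limiting case $\alpha=1$.

\subsection{The particle system}
Let $B^1,B^2,\dots$ be independent planar Brownian motions. For $N\ge2$, the particles start from positions $(X_0^{i,N})_{i\le N}$ with joint law $F_0^N$, independent of the $B^i$, and move according to
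\begin{equation}\label{PS}
X_t^{i,N}=X_0^{i,N}-\frac\chi N\sum_{j=1}^N\int_0^tK(X_s^{i,N}-X_s^{j,N})\,ds+\sqrt2B_t^i .
\end{equation}
The candidate limit of one particle is the solution of
\begin{equation}\label{NL}
X_t=X_0-\chi\int_0^t(K*f_s)(X_s)\,ds+\sqrt2B_t,\qquad f_t=\cL(X_t),
\end{equation}
whose marginals solve \eqref{KS} weakly, by It\^o's formula.

\subsection{Notation and propagation of chaos}
We write $\bP(E)$ for the probability measures on a Polish space $E$, with the weak topology, and we identify a measure with its density when it has one. For a symmetric $F\in\bP((\R^2)^N)$, $F_j$ is the marginal on the first $j$ variables, and
\[
M_1(F)=\int|x|\,F_1(dx),\qquad H(F)=\frac1N\int F\log F .
\]
The entropy $H(F)$ is only used when $M_1(F)<\infty$, and equals $+\infty$ if $F$ has no density. The relative entropy, which we do not normalize, is $\cH(P|Q)=\int\log\frac{dP}{dQ}\,dP$ if $P\ll Q$, and $+\infty$ otherwise. For a finite signed measure $\nu$, $\|\nu\|$ is the total mass of $|\nu|$. On $\R^2$ we also use
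\[
\|\nu\|_{\BL}=\sup\Big\{\int\phi\,d\nu:\ |\phi|\le1,\ \phi\text{ is $1$-Lipschitz}\Big\},
\]
which metrizes $\bP(\R^2)$.

\begin{defi}
Symmetric laws $F^N\in\bP(E^N)$ are \emph{$f$-chaotic} if $F_2^N\to f^{\otimes2}$ weakly. When $E=\R^2$, they are \emph{entropically $f$-chaotic} if $F_1^N\to f$ weakly and $H(F^N)\to H(f)$.
\end{defi}

By \cite[Proposition 2.2]{Szn}, being $f$-chaotic is equivalent to the convergence in probability of the empirical measure to $f$, and implies $F^N_j\to f^{\otimes j}$ for all $j$. See \cite{HM} for entropic chaos.

\subsection{Main results}
The first two statements give a meaning to the third.

\begin{theo}\label{thPS}
If the initial positions are a.s. pairwise distinct, then \eqref{PS} has a pathwise unique strong solution, and a.s. no two particles ever meet.
\end{theo}

\begin{theo}\label{thNL}
For every $f_0\in\bP(\R^2)$, \eqref{NL} has a strong solution with initial law $f_0$ such that
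\begin{equation}\label{class}
(f_t)_{t\ge0}\in L^1_{loc}([0,\infty),L^p(\R^2))\quad\text{for some }p>2/(1-\alpha).
\end{equation}
It is unique in this class, pathwise and in law. If $M_1(f_0)<\infty$, then $M_1(f_t)$ is locally bounded in $t$.
\end{theo}

The main theorem is the following. We denote by $F_t^N$ the law of $(X_t^{i,N})_{i\le N}$, and by $F^N_{tj}$ its marginals.

\begin{theo}\label{thmain}
Assume that the laws $F_0^N$ are symmetric and $f_0$-chaotic, and that the initial positions are a.s. pairwise distinct. Let $X$ be given by Theorem \ref{thNL}.

(i) The trajectories $(X^{i,N})_{i\le N}$ are $\cL(X)$-chaotic in $C([0,\infty),\R^2)$. Thus $\frac1N\sum_i\delta_{X^{i,N}}$ converges in probability to $\cL(X)$.

(ii) Suppose in addition that $\sup_NM_1(F_0^N)<\infty$ and $H(F_0^N)\to H(f_0)<\infty$. Then $F_t^N$ is entropically $f_t$-chaotic for every $t\ge0$. Moreover, for all $j\ge1$ and $T>0$, the law of the first $j$ trajectories on $[0,T]$ converges in total variation to that of $j$ independent copies of $X$. In particular $\|F^N_{tj}-f_t^{\otimes j}\|_{L^1}\to0$ for every $t\ge0$.
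\end{theo}

This contains \cite[Theorem 1.8]{GQ} (we use the numbering of the arXiv version). There, $M_1(F_0^N)$ and $H(F_0^N)$ are assumed bounded in both parts. Under that assumption $F_0^N$ has a density, so the initial positions are distinct, and $H(f_0)<\infty$ in (ii).

\subsection{Comments}
The proof in \cite{GQ} follows Fournier, Hauray and Mischler \cite{FHM}. It bounds the Fisher information of the system, proves tightness, and identifies the limit points through a martingale problem and the lower semicontinuity of the mean Fisher information. For (ii), it establishes the exact entropy balance for \eqref{KS}, by DiPerna-Lions renormalization and parabolic regularity.

Part (i) has since been extended to general $L^p$ kernels. Toma\v sevi\'c \cite{Tom} treats independent initial data, while Hao, R\"ockner and Zhang \cite{HRZ} and Cattiaux \cite{Cat} allow chaotic data. These three proofs go through tightness and identification of the limit. Rates for confined systems are obtained by semigroup methods in \cite{CRT}. Hao, Zhang and Zhao \cite{HZZ} bound the relative entropy on path space directly, by iterating a sub-Gaussian estimate in Hilbert space over short time intervals. Their bound gives chaos when $\cH(F_0^N|f_0^{\otimes N})=o(N)$. This does not follow from the assumptions of Theorem \ref{thmain}, even those of (ii): take $f_0$ uniform on a disc, and $F_0^N$ the product of uniform laws on that disc shifted by $1/N$. We know of no proof of (ii) under these assumptions other than the original one.

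Our argument is the coupling of McKean, Dobrushin and Sznitman \cite{Dob,Szn}. The difficulty is that the singular field of the empirical measure is evaluated at one of its own atoms. We therefore remove the force that particle $1$ exerts on the others, and keep the force that they exert on it. This costs $O(N^{-1/2})$ in total variation. Given the other trajectories, particle $1$ then has a density with deterministic bounds, and averaging over it makes the force Lipschitz in the empirical measure. Part (ii) follows from the resulting $L^2$ convergence of the forces and standard entropy inequalities.

Several ingredients are borrowed. Removing one particle is the cavity method of statistical physics. Its closest relative here is the partial Girsanov transform of Jabir, Talay and Toma\v sevi\'c \cite{JTT}, also used in \cite{Tom,HRZ}. That transform turns a few particles into free Brownian motions; it has a cost of order one and provides a priori bounds. Lemma \ref{lemexp} is Khasminskii's argument \cite{Kha}. Lemma \ref{lemK} and its use in a Wasserstein-type estimate come from the uniqueness proof in \cite{GQ}. The fixed point based on Pinsker's inequality is as in Lacker \cite{Lac}, and the link between absolute continuity and absence of collisions is exploited in \cite{Cat}. The midpoint in Section \ref{secent} is a variant of Csisz\'ar's parallelogram argument \cite{Csi}. What we believe to be new is the use of Lemma \ref{lemcav} to close the coupling, and the derivation of (ii).

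The results of \cite{GQ} on the uniqueness and regularity of solutions to \eqref{KS}, and its Fisher information bounds, are neither used nor reproved. The method does not reach $\alpha=1$, where particles do collide \cite{FJ}.

\subsection{Plan of the paper}
Section \ref{secpre} contains estimates for one diffusion in a given field. Theorems \ref{thPS} and \ref{thNL} are proved in Section \ref{secwp}. Parts (i) and (ii) of Theorem \ref{thmain} are proved in Sections \ref{secconv} and \ref{secent}.

\section{Preliminaries}\label{secpre}

It suffices to work on an arbitrary fixed interval $[0,T]$. Constants $C$ depend only on $\alpha,\chi,T$ and on the exponents in play, and never on $N$.

We use four textbook properties of the relative entropy (see e.g. \cite{DE}). It is lower semicontinuous, it decreases under measurable maps, and
\begin{gather}
\|P-Q\|^2\le2\cH(P|Q),\label{pinsker}\\
\int\Phi\,dP\le\cH(P|Q)+\log\int e^\Phi dQ\quad\text{when the right side is finite}.\label{DV}
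\end{gather}
We also use its superadditivity: for $P\in\bP(E^N)$ symmetric and $Q\in\bP(E)$,
\begin{equation}\label{super}
\lfloor N/j\rfloor\,\cH(P_j|Q^{\otimes j})\le\cH(P|Q^{\otimes N}).
\end{equation}
Let $\rho(x)=c(1+|x|)^{-3}$ be a probability density on $\R^2$. Then $H(F)=\frac1N\cH(F|\rho^{\otimes N})+\int\log\rho\,dF_1$, and $\log\rho(x)=o(|x|)$ at infinity. Hence $-\infty<H(F_1)\le H(F)$, and
\begin{equation}\label{lsc}
H(g)\le\liminf_NH(g^N)\quad\text{if $g^N\to g$ in $\bP(\R^2)$ and }\sup_NM_1(g^N)<\infty .
\end{equation}

We next record Girsanov's theorem in the form that we need. Let $\omega$ be the canonical process on $C([0,T],\R^n)$. Let $\W_F$ be the law of $\sqrt2$ times a Brownian motion, started with law $F$, and write $\W_x$ if $F=\delta_x$. A Borel drift $\beta:[0,T]\times\R^n\to\R^n$ is called \emph{admissible} if
\[
\sup_x\E_{\W_x}\exp\Big(\lambda\int_0^T|\beta_t(\omega_t)|^2dt\Big)<\infty\quad\text{for all }\lambda>0 .
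\]
By Novikov's criterion and Girsanov's theorem \cite[Section 3.5]{KaS},
\[
P^\beta_F=Z^\beta\,\W_F,\qquad
Z^\beta=\exp\Big(\frac12\int_0^T\beta_t(\omega_t)\cdot d\omega_t-\frac14\int_0^T|\beta_t(\omega_t)|^2dt\Big),
\]
is then a probability measure. Under it, $\omega_0$ has law $F$ and $d\omega_t=\beta_t(\omega_t)dt+\sqrt2\,dB_t$ for a Brownian motion $B$ independent of $\omega_0$.

\begin{lemma}\label{lemgir}
Let $\beta,\beta'$ be admissible and $D=\int_0^T|\beta_t-\beta'_t|^2(\omega_t)\,dt$. For all initial laws $F,G$, all measurable $\Phi\ge0$ and all conjugate exponents $r,q\in(1,\infty)$,
\begin{align}
\E_{P^\beta_F}\Phi&\le\big(\E_{P^{\beta'}_F}e^{q^2D}\big)^{1/(2q)}\big(\E_{P^{\beta'}_F}\Phi^r\big)^{1/r},\label{holder}\\
\cH(P^\beta_F|P^{\beta'}_G)&=\cH(F|G)+\tfrac14\E_{P^\beta_F}D.\label{entgir}
\end{align}
\end{lemma}

\begin{proof}
Under $P^{\beta'}_F$ we have $Z:=Z^\beta/Z^{\beta'}=e^{M-D/4}$, where $M$ is the final value of a local martingale with total bracket $D/2$. Write $Z^q=(e^{2qM-q^2D})^{1/2}e^{(q^2/2-q/4)D}$. Since $e^{2qM-q^2D}$ has mean at most $1$, the Cauchy-Schwarz inequality gives $\E Z^q\le(\E e^{q^2D})^{1/2}$. H\"older's inequality then gives \eqref{holder}.

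Using \eqref{holder} to compare $P_F^\beta$ with $\W_F$, we see that $\E_{P^\beta_F}D<\infty$. Under $P^\beta_F$, $\log Z-D/4$ is therefore a centered stochastic integral. If $F\ll G$, then $dP^\beta_F/dP^{\beta'}_G=Z\,\frac{dF}{dG}(\omega_0)$ and \eqref{entgir} follows. Otherwise both sides are infinite.
\end{proof}

\begin{lemma}\label{lemK}
For $x,y\ne0$, $|K(x)-K(y)|\le2|x-y|\,(|x|^{-1-\alpha}+|y|^{-1-\alpha})$.
\end{lemma}

\begin{proof}
If $|y|\le|x|$, write $K(x)-K(y)=|x|^{-1-\alpha}(x-y)+(|x|^{-1-\alpha}-|y|^{-1-\alpha})y$. By the mean value theorem, the last term has norm at most $(1+\alpha)|y|^{-1-\alpha}|x-y|$.
\end{proof}

A \emph{flow} is a weakly continuous family $m=(m_t)_{t\le T}$ of nonnegative measures on $\R^2$ of mass at most $1$. We set $K*m_t=0$ on the Lebesgue null set where the integral does not converge absolutely. On $\cC=C([0,T],\R^2)$, define
\[
A^m(\omega)=\int_0^T(|K|^2*m_t)(\omega_t)\,dt .
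\]

\begin{lemma}\label{lemexp}
For every $\lambda>0$, $\E_{\W_g}e^{\lambda A^m}\le C_\lambda$, uniformly in the flow $m$ and in $g\in\bP(\R^2)$.
\end{lemma}

\begin{proof}
By scaling, and since $|x|^{-\gamma}$ is locally integrable in the plane,
\begin{equation}\label{heat}
\sup_x\E|x+\sqrt2B_t|^{-\gamma}\le C_\gamma t^{-\gamma/2}\qquad(0<\gamma<2).
\end{equation}
With $\gamma=2\alpha$ and $t_0=0$, the Markov property gives
\[
\frac{\E_{\W_g}(A^m)^k}{k!}\le\int_{0<t_1<\dots<t_k<T}\prod_{i=1}^k\frac{C\,dt_i}{(t_i-t_{i-1})^{\alpha}}
=\frac{(C\,\Gamma(1-\alpha)T^{1-\alpha})^k}{\Gamma(1+k(1-\alpha))}.
\]
Multiplied by $\lambda^k$, this is summable in $k$.
\end{proof}

Since $|K*m_t|^2\le|K|^2*m_t$, the drift $-\chi K*m_t$ is admissible. We denote by $Q^m_g\in\bP(\cC)$ the corresponding law with initial distribution $g$, and write $Q^m_x$ if $g=\delta_x$. The point of the next lemma is that its bounds hold for every flow, including empirical ones.

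\begin{lemma}\label{lemlin}
Let $Q=Q^m_g$ and let $Q_t$ be its marginal at time $t\in(0,T]$. The following bounds are uniform in $m$, $g$ and the finite signed measure $\nu$ on $\R^2$.

(a) $\E_Qe^{\lambda A^m}\le C_\lambda$ for $\lambda>0$, and $\|Q_t\|_{L^p}\le C_pt^{-1+1/p}$ for $1<p<\infty$.

(b) $\big(\E_Q|K*\nu(\omega_t)|^q\big)^{1/q}\le C_qt^{-\alpha/2}\|\nu\|$ for $1\le q<2/\alpha$.

(c) $K*Q_t$ is bounded by $Ct^{-(1+\alpha)/2}$, and is Lipschitz with the same constant.

(d) $\E_Q|K*\nu(\omega_t)|\le Ct^{-(1+\alpha)/2}\|\nu\|_{\BL}$.
\end{lemma}

\begin{proof}
By \eqref{holder} with $\beta'=0$ and Lemma \ref{lemexp},
\begin{equation}\label{cmp}
\E_Q\Phi\le C_r(\E_{\W_g}\Phi^r)^{1/r}\qquad(\Phi\ge0,\ r>1).
\end{equation}
The choice $\Phi=e^{\lambda A^m}$ gives the first bound in (a). The choice $\Phi=|\phi(\omega_t)|$, with $r$ conjugate to $p$, gives $\E_Q|\phi(\omega_t)|\le C(4\pi t)^{-1/r}\|\phi\|_{L^r}$, and the second bound follows by duality. Taking $r$ with $\gamma r<2$ and using \eqref{heat}, we also get
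\begin{equation}\label{neg}
\sup_y\E_Q|\omega_t-y|^{-\gamma}\le C_\gamma t^{-\gamma/2}\qquad(0<\gamma<2).
\end{equation}
This and Minkowski's inequality give (b).

Now let $\theta:\R^2\to\R^2$ be measurable with $|\theta|\le1$, and put
\[
\phi(y)=\E_Q[\theta(\omega_t)\cdot K(\omega_t-y)].
\]
By \eqref{neg} with $\gamma=\alpha$ and $\gamma=1+\alpha$, and by Lemma \ref{lemK}, both $\sup|\phi|$ and the Lipschitz constant of $\phi$ are at most $Ct^{-(1+\alpha)/2}$. For constant $\theta$ we have $\phi=-\theta\cdot K*Q_t$, whence (c). For $\theta=K*\nu/|K*\nu|$ (with $0/0=0$), Fubini's theorem gives $\E_Q|K*\nu(\omega_t)|=\int\phi\,d\nu$, whence (d).
\end{proof}

\section{Well-posedness}\label{secwp}

\begin{proof}[Proof of Theorem \ref{thPS}]
The drift of \eqref{PS} is $\beta_i(x)=-\frac\chi N\sum_jK(x_i-x_j)$. It satisfies
\begin{equation}\label{pairs}
\sum_i|\beta_i(x)|^2\le\frac{\chi^2}N\sum_{i\ne j}|K(x_i-x_j)|^2 .
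\end{equation}
For $i\ne j$, condition on $\omega^j$ and apply Lemma \ref{lemexp} to the flow $\delta_{\omega^j_t}$. This bounds all exponential moments of $\int_0^T|K(\omega^i_t-\omega^j_t)|^2dt$ under $\W_x$, uniformly in $x$. By H\"older's inequality, $\beta$ is admissible. We set $P^N=P^\beta_{F_0^N}$. Planar Brownian motion does not hit points and $P^N\ll\W_{F_0^N}$, so there is $P^N$-a.s. no collision.

For given distinct initial positions and given continuous driving paths, \eqref{PS} is an ordinary differential equation for $(X^{i,N}-\sqrt2B^i)_{i\le N}$, locally Lipschitz away from collisions. It has a unique maximal collision-free solution, which is a measurable non-anticipating function of these data. Any continuous solution agrees with this one up to its first collision. Under $P^N$, the canonical process is a collision-free solution on $[0,T]$, and its data have the required law. Hence the maximal solution is a.s. defined on all of $[0,T]$. It is the unique strong solution, and its law is $P^N$.
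\end{proof}

\begin{proof}[Proof of Theorem \ref{thNL}]
\emph{Step 1: a fixed point.} For $R\in\bP(\cC)$, let $\Psi(R)=Q^m_{f_0}$, where $m_t=R_t$ is the flow of marginals of $R$. Let $\|\cdot\|_t$ be the total variation norm for paths restricted to $[0,t]$. By \eqref{pinsker}, \eqref{entgir} on $[0,t]$ and Lemma \ref{lemlin}(b),
\begin{align*}
\|\Psi(R)-\Psi(R')\|_t^2&\le\frac{\chi^2}2\int_0^t\E_{\Psi(R)}|K*(R_s-R'_s)(\omega_s)|^2ds\\
&\le C\int_0^ts^{-\alpha}\|R-R'\|_s^2\,ds .
\end{align*}
By iteration, $\|\Psi^n(R)-\Psi^n(R')\|^2_T\le\frac{C^n}{n!}\|R-R'\|_T^2$. Thus $\Psi$ has a unique fixed point $P$. Its marginals $f_t$ satisfy \eqref{class} by Lemma \ref{lemlin}(a).

\emph{Step 2: existence.} By Lemma \ref{lemlin}(c), the supremum and the Lipschitz constant of $K*f_t$ are integrable on $[0,T]$. So for $x\in\R^2$ and $w\in\cC$, the equation
\[
y_t=x-\chi\int_0^t(K*f_s)(y_s)\,ds+\sqrt2w_t
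\]
has a unique solution $y=S(x,w)$. By Gr\"onwall's lemma,
\begin{equation}\label{lip}
\sup_{s\le t}|S(x,w)_s-S(x',w')_s|\le C\Big(|x-x'|+\sup_{s\le t}|w_s-w'_s|\Big).
\end{equation}
Under $P=Q^f_{f_0}$, the canonical process solves this equation with Brownian input. Hence $X=S(X_0,B)$ has law $P$, and is a strong solution of \eqref{NL}. The moment bound follows from $|X_t|\le|X_0|+C+\sqrt2|B_t|$.

\emph{Step 3: uniqueness.} Let $X'$ be a solution with initial law $f_0$ whose marginals $m_t$ satisfy \eqref{class}. Since $p>2/(1-\alpha)$, H\"older's inequality gives
\[
\sup_y\int|x-y|^{-1-\alpha}m_t(dx)\le C(1+\|m_t\|_{L^p}).
\]
By Lemma \ref{lemK}, the supremum and the Lipschitz constant of $K*m_t$ are then integrable in time. The argument of Step 2, with $m$ in place of $f$, shows that $\cL(X')=Q^m_{f_0}=\Psi(\cL(X'))$. Therefore $\cL(X')=P$, so that $m=f$ and $X'=S(X'_0,B)$.
\end{proof}

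\section{Convergence of the particle system}\label{secconv}

We now work under the assumptions of Theorem \ref{thmain}(i), and drop the superscript $N$ from the particles. On $\cC^N$, let $\tilde P^N$ be the law with initial distribution $F_0^N$ and drift
\[
\tilde\beta_i(x)=-\frac\chi N\sum_{j=2}^NK(x_i-x_j),\qquad i=1,\dots,N .
\]
This drift satisfies \eqref{pairs}, so it is admissible. Under $\tilde P^N$, particle $1$ feels the others but does not act on them. We set
\[
m_t=\frac1N\sum_{j=2}^N\delta_{\omega_t^j},\qquad\cG=\sigma(\omega_0^1,\omega^2,\dots,\omega^N).
\]

\begin{lemma}\label{lemcav}
(a) Under $\tilde P^N$, the conditional law of $\omega^1$ given $\cG$ is $Q^m_{\omega_0^1}$.

(b) We have $\|P^N-\tilde P^N\|\le CN^{-1/2}$. Moreover $\E_{P^N}\Phi\le C_r(\E_{\tilde P^N}\Phi^r)^{1/r}$ for $\Phi\ge0$ and $r>1$.
\end{lemma}

\begin{proof}
Under $\W_{F_0^N}$, the conditional law of $\omega^1$ given $\cG$ is $\W_{\omega_0^1}$. The density $Z^{\tilde\beta}$ is a product of $N$ factors, one for each particle. Those of index $i\ge2$ are $\cG$-measurable. Once $\omega^2,\dots,\omega^N$ are frozen, the first factor is the density of $Q^m_{\omega_0^1}$ with respect to $\W_{\omega_0^1}$. Bayes' formula gives (a).

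Next, $\beta_i(x)-\tilde\beta_i(x)=-\frac\chi NK(x_i-x_1)$, so that
\[
D:=\int_0^T|\beta-\tilde\beta|^2(\omega_t)\,dt
=\frac{\chi^2}{N^2}\sum_{i=2}^N\int_0^T|K(\omega^i_t-\omega^1_t)|^2dt=\frac{\chi^2}NA^m(\omega^1).
\]
By (a) and Lemma \ref{lemlin}(a), $\E_{\tilde P^N}e^{\lambda ND}\le C_\lambda$ for every $\lambda>0$. Hence $\cH(\tilde P^N|P^N)=\frac14\E_{\tilde P^N}D\le C/N$ by \eqref{entgir}. Now (b) follows from \eqref{pinsker} and \eqref{holder}.
\end{proof}

Both parts of Theorem \ref{thmain} rest on the smallness of the error on the force,
\[
\Delta^i_t=K*(\mu_t-f_t)(X^i_t),\qquad\text{where}\quad\mu_t=\frac1N\sum_{j=1}^N\delta_{X^j_t}.
\]

\begin{prop}\label{force}
We have $\displaystyle\lim_{N\to\infty}\E\int_0^T|\Delta^1_t|^2dt=0$.
\end{prop}

\begin{proof}
Put $a(t)=\E\big[1\wedge\int_0^t|\Delta^1_s|ds\big]$.

\emph{Step 1: coupling.} Let $Y^i=S(X_0^i,B^i)$, and let $\bar\mu_t$ be the empirical measure of the $Y^i_t$. As $S$ is continuous and $F_0^N$ is $f_0$-chaotic, the trajectories $(Y^i)_{i\le N}$ are $P$-chaotic. In particular, for each $t$,
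\[
\varepsilon_N(t):=\E\|\bar\mu_t-f_t\|_{\BL}\to0,\qquad\varepsilon_N(t)\le2 .
\]
Equation \eqref{PS} says that $X^i=S\big(X_0^i,B^i-\frac\chi{\sqrt2}\int_0^\cdot\Delta^i_sds\big)$. By \eqref{lip},
\begin{equation}\label{XY}
\sup_{s\le t}|X^i_s-Y^i_s|\le C\int_0^t|\Delta^i_s|\,ds .
\end{equation}
Since $\|\mu_t-\bar\mu_t\|_{\BL}\le\frac1N\sum_i2\wedge|X^i_t-Y^i_t|$, exchangeability gives
\begin{equation}\label{one}
\E\|\mu_t-f_t\|_{\BL}\le\varepsilon_N(t)+Ca(t).
\end{equation}

\emph{Step 2: closing the estimate.} As $K(0)=0$, on the canonical space we have $\Delta^1_s=K*(m_s-f_s)(\omega^1_s)$, and the measure $m_s-f_s$ is $\cG$-measurable. By Lemma \ref{lemcav}(a) and Lemma \ref{lemlin}(d),
\[
\E_{\tilde P^N}|\Delta^1_s|\le Cs^{-(1+\alpha)/2}\,\E_{\tilde P^N}\|m_s-f_s\|_{\BL}.
\]
The variables $1\wedge\int_0^t|\Delta^1_s|ds$ and $\|m_s-f_s\|_{\BL}$ are bounded by $2$. By Lemma \ref{lemcav}(b), their means under $P^N$ and $\tilde P^N$ differ by at most $CN^{-1/2}$. Using also $\|m_s-\mu_s\|_{\BL}\le1/N$ and \eqref{one}, we obtain
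\begin{align*}
a(t)&\le CN^{-1/2}+\int_0^t\E_{\tilde P^N}|\Delta^1_s|\,ds\\
&\le CN^{-1/2}+C\int_0^ts^{-(1+\alpha)/2}\big(\varepsilon_N(s)+a(s)\big)\,ds .
\end{align*}
The weight $s^{-(1+\alpha)/2}$ is integrable. Gr\"onwall's lemma and dominated convergence give
\[
a(T)\le CN^{-1/2}+C\int_0^Ts^{-(1+\alpha)/2}\varepsilon_N(s)\,ds\longrightarrow0 .
\]

\emph{Step 3: uniform integrability.} Choose $q>2$ and $r>1$ with $qr<2/\alpha$. By Lemma \ref{lemcav} and Lemma \ref{lemlin}(b),
\[
\E|\Delta^1_t|^q\le C\big(\E_{\tilde P^N}|\Delta^1_t|^{qr}\big)^{1/r}\le Ct^{-\alpha q/2},
\]
so that $\E\int_0^T|\Delta^1_t|^qdt\le C$. By Step 2, $\int_0^T|\Delta^1_t|dt$ tends to $0$ in probability. Being bounded in $L^q$, it tends to $0$ in mean. We conclude by interpolation between the exponents $1$ and $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}(i)]
By \eqref{XY} and Proposition \ref{force}, $\E\sup_{t\le T}|X^i_t-Y^i_t|\to0$ for $i=1,2$. The law of $(Y^1,Y^2)$ converges to $P^{\otimes2}$, hence so does that of $(X^1,X^2)$. This holds for every $T$, which proves the claim.
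\end{proof}

\section{Entropic chaos}\label{secent}

Since $\cH(F_0^N|f_0^{\otimes N})$ may be infinite, we compare the particles with independent diffusions whose initial law depends on $N$.

\begin{proof}[Proof of Theorem \ref{thmain}(ii)]
We take $N$ so large that $H(F_0^N)<\infty$. Note that $M_1(f_0)<\infty$ by Fatou's lemma.

\emph{Step 1: the initial law.} Let $g^N=\frac12(F^N_{01}+f_0)$. These densities converge weakly to $f_0$ and have bounded first moments. Their entropy is finite, by convexity and because $H(F^N_{01})\le H(F_0^N)$. Thus $\log g^N$ is integrable for $F^N_{01}$ and for $f_0$, and
\[
\frac1N\cH\big(F_0^N|(g^N)^{\otimes N}\big)+\cH(f_0|g^N)=H(F_0^N)+H(f_0)-2H(g^N).
\]
By the assumption and \eqref{lsc}, the right side has a nonpositive upper limit. Both terms on the left are nonnegative, so both tend to $0$. By \eqref{pinsker}, $\|g^N-f_0\|\to0$.

\emph{Step 2: convergence in total variation.} Let $R^N=Q^f_{g^N}\in\bP(\cC)$. This law differs from $P=Q^f_{f_0}$ only through its initial distribution, so $\|R^N-P\|=\|g^N-f_0\|\to0$. The product $(R^N)^{\otimes N}$ is the law with the admissible drift $(-\chi K*f_t(x_i))_{i\le N}$ and initial distribution $(g^N)^{\otimes N}$. By \eqref{entgir} and exchangeability,
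\[
\eta_N:=\frac1N\cH\big(P^N|(R^N)^{\otimes N}\big)
=\frac1N\cH\big(F_0^N|(g^N)^{\otimes N}\big)+\frac{\chi^2}4\E\int_0^T|\Delta^1_t|^2dt .
\]
This tends to $0$ by Step 1 and Proposition \ref{force}. By \eqref{pinsker} and \eqref{super}, the law $P^N_j$ of the first $j$ trajectories satisfies
\[
\|P^N_j-P^{\otimes j}\|\le\Big(\frac{2N\eta_N}{\lfloor N/j\rfloor}\Big)^{1/2}+j\|R^N-P\|\longrightarrow0 .
\]
Taking marginals at time $t\le T$ gives $\|F^N_{tj}-f_t^{\otimes j}\|_{L^1}\to0$.

\emph{Step 3: convergence of the entropy.} The case $t=0$ is the assumption, so let $t\in(0,T]$. By \eqref{XY}, Proposition \ref{force} and the bound $|Y^1_t|\le|X_0^1|+C+\sqrt2|B^1_t|$, the moments $M_1(F_t^N)$ are bounded. Hence \eqref{lsc} gives
\[
\liminf_NH(F_t^N)\ge\liminf_NH(F^N_{t1})\ge H(f_t).
\]
For the upper bound, let $g^N_t$ be the marginal of $R^N$ at time $t$, and let $G=(g^N_t)^{\otimes N}$. Then $\cH(F_t^N|G)\le N\eta_N$. For $\lambda\in(0,1]$, \eqref{DV} with $\Phi=\lambda\log G$ yields
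\[
H(F_t^N)=\frac1N\cH(F_t^N|G)+\frac1N\int\log G\,dF^N_t
\le\Big(1+\frac1\lambda\Big)\eta_N+\frac1\lambda\log\int(g^N_t)^{1+\lambda}.
\]
The densities $g^N_t$ converge to $f_t$ in $L^1$ by Step 2, and are bounded in $L^3$ by Lemma \ref{lemlin}(a). They therefore converge in $L^{1+\lambda}$. Using $\log u\le u-1$, we get
\[
\limsup_NH(F_t^N)\le\frac1\lambda\log\int f_t^{1+\lambda}\le\int f_t\,\frac{f_t^\lambda-1}\lambda .
\]
The last integral is finite for $\lambda=1$. By monotone convergence, it decreases to $H(f_t)$ as $\lambda\downarrow0$. Thus $H(F_t^N)\to H(f_t)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cat}
Cattiaux, P. Entropy on the path space and application to singular diffusions and mean-field models. arXiv:2404.09552.

\bibitem{CRT}
Cazacu, N.; Richard, A.; Toma\v sevi\'c, M. Uniform-in-time propagation of chaos for singular $L^k$ interaction kernels with rates. arXiv:2610.15852.

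\bibitem{Csi}
Csisz\'ar, I. $I$-divergence geometry of probability distributions and minimization problems. Ann. Probab. 3 (1975), 146--158.

\bibitem{Dob}
Dobrushin, R. L. Vlasov equations. Funct. Anal. Appl. 13 (1979), 115--123.

\bibitem{DE}
Dupuis, P.; Ellis, R. S. A weak convergence approach to the theory of large deviations. Wiley, New York, 1997.

\bibitem{FHM}
Fournier, N.; Hauray, M.; Mischler, S. Propagation of chaos for the 2D viscous vortex model. J. Eur. Math. Soc. 16 (2014), 1423--1466.

\bibitem{FJ}
Fournier, N.; Jourdain, B. Stochastic particle approximation of the Keller-Segel equation and two-dimensional generalization of Bessel processes. Ann. Appl. Probab. 27 (2017), 2807--2861.

\bibitem{GQ}
Godinho, D.; Qui\~ninao, C. Propagation of chaos for a subcritical Keller-Segel model. Ann. Inst. Henri Poincar\'e Probab. Stat. 51 (2015), no. 3, 965--992.

\bibitem{HRZ}
Hao, Z.; R\"ockner, M.; Zhang, X. Strong convergence of propagation of chaos for McKean-Vlasov SDEs with singular interactions. arXiv:2204.07952.

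\bibitem{HZZ}
Hao, Z.; Zhang, X.; Zhao, X. Quantitative propagation of chaos and fluctuations for kinetic McKean-Vlasov SDEs with singular interaction kernels. arXiv:2607.13379.

\bibitem{HM}
Hauray, M.; Mischler, S. On Kac's chaos and related problems. J. Funct. Anal. 266 (2014), 6055--6157.

\bibitem{JTT}
Jabir, J.-F.; Talay, D.; Toma\v sevi\'c, M. Mean-field limit of a particle approximation of the one-dimensional parabolic-parabolic Keller-Segel model without smoothing. Electron. Commun. Probab. 23 (2018). arXiv:1712.07490.

\bibitem{KaS}
Karatzas, I.; Shreve, S. E. Brownian motion and stochastic calculus. Second edition. Springer, New York, 1991.

\bibitem{KS}
Keller, E. F.; Segel, L. A. Initiation of slime mold aggregation viewed as an instability. J. Theoret. Biol. 26 (1970), 399--415.

\bibitem{Kha}
Khasminskii, R. Z. On positive solutions of the equation $\mathfrak Au+Vu=0$. Theory Probab. Appl. 4 (1959), 309--318.

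\bibitem{Lac}
Lacker, D. On a strong form of propagation of chaos for McKean-Vlasov equations. Electron. Commun. Probab. 23 (2018). arXiv:1805.04476.

\bibitem{Szn}
Sznitman, A.-S. Topics in propagation of chaos. \'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX, 165--251, Lecture Notes in Math. 1464, Springer, Berlin, 1991.

\bibitem{Tom}
Toma\v sevi\'c, M. Propagation of chaos for stochastic particle systems with singular mean-field interaction of $L^q$-$L^p$ type. arXiv:2307.09024.

\end{thebibliography}

\end{document}
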